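\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\equi}{\mathrm{equi}}

\title{Suslin's moving lemma with modulus,\\ one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kai and Miyazaki proved that, on an affine scheme, equidimensional cycles compute the cubical higher Chow groups with modulus, after passing to the pro-system of all thickenings of the modulus. We give a short, self-contained proof, using a filtration of the cycle complex and one explicit flat map. The proof works directly over any field and for each fixed modulus, so it also answers a question left open by Kai and Miyazaki.
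\end{abstract}

\section{Introduction}

Let $k$ be a field with algebraic closure $\kb$, and let $r\ge 0$. Let $\Xb$ be a $k$-scheme of finite type, $Y$ an effective Cartier divisor on it (possibly empty), and $X=\Xb\setminus Y$.

We use the definitions of \cite{BS,KM}, in the coordinates of \cite{KM}. Put $\square^n=\Spec k[y_1,\dots,y_n]\subset(\PP^1)^n$. Its \emph{faces} are obtained by setting some of the $y_i$ equal to $0$ or $1$. For an integral closed subscheme $V\subset X\times\square^n$, let $\widetilde V$ be the normalization of its closure in $\Xb\times(\PP^1)^n$. One says that $V$ \emph{has modulus $Y$} if
\begin{equation}\label{eq:mod}
Y|_{\widetilde V}\ \le\ \sum_{i=1}^n\{y_i=\infty\}|_{\widetilde V}
\end{equation}
as Cartier divisors on $\widetilde V$. Let $\underline z_r(\Xb|Y,n)$ be the free abelian group on those $V$ of dimension $r+n$ which meet all faces properly and have modulus $Y$. These groups form a complex with differential
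\[
d=\sum_{i=1}^n(-1)^i(\partial_i^1-\partial_i^0),
\]
where $\partial_i^\epsilon$ is intersection with $\{y_i=\epsilon\}$. The subcomplex $\underline z^{\equi}_r(\Xb|Y,\bullet)$ is spanned by the $V$ that are equidimensional over $\square^n$. Equivalently, all fibres of $V\to\square^n$ have dimension $\le r$.

In each of the two complexes, the \emph{degenerate} subcomplex is spanned by the pullbacks along the projections $\mathrm{pr}_i\colon\square^n\to\square^{n-1}$. The quotients are denoted $z_r(\Xb|Y,\bullet)$ and $z_r^{\equi}(\Xb|Y,\bullet)$, and $\mathrm{CH}_r(\Xb|Y,n)=H_n(z_r(\Xb|Y,\bullet))$.

\begin{thm}\label{main}
Suppose that $\Xb$ is affine or, more generally, a locally closed subscheme of an affine space. Then for every $Y$ and every $r\ge0$ the inclusions
\[
\underline z^{\equi}_r(\Xb|Y,\bullet)\hookrightarrow\underline z_r(\Xb|Y,\bullet)
\qquad\text{and}\qquad
z^{\equi}_r(\Xb|Y,\bullet)\hookrightarrow z_r(\Xb|Y,\bullet)
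\]
are quasi-isomorphisms.
\end{thm}

The inclusions commute with the transition maps as $Y$ varies, so the main theorem of \cite{KM} (Theorems 1.1 and 3.1 of the arXiv version) follows at once.

\begin{cor}[Kai--Miyazaki]\label{KMcor}
Let $\Xb$ be affine, and let $Y$ run through the effective Cartier divisors with a given support, or through the multiples of a given one. Then
\[
\{H_n(z_r^{\equi}(\Xb|Y,\bullet))\}_Y\longrightarrow\{\mathrm{CH}_r(\Xb|Y,n)\}_Y
\]
is an isomorphism of pro-abelian groups, and it induces an isomorphism of inverse limits.
\end{cor}

For arbitrary $\Xb$, Theorem~\ref{main} applies to every affine open subset. Hence the associated complexes of Zariski sheaves are quasi-isomorphic and have the same hypercohomology. This gives the last theorem of \cite{KM}, again for each fixed $Y$.

\paragraph{Previous results.}
Suslin \cite{Su} proved the comparison for affine schemes without modulus, for the simplicial complexes. His main tool is a generic equidimensionality theorem.

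Kai and Miyazaki \cite{KM} proved Corollary~\ref{KMcor}. They start from Suslin's construction and build, by induction on the faces, a compatible system of endomorphisms of the $X\times\square^n$ and a second system of homotopies. They bound the degrees of these maps, and they treat finite fields by a norm argument. Their move in degree $n$ takes modulus $2nY$ only to modulus $Y$, and they leave open whether the comparison holds before taking limits.

Kai \cite[Theorem 1.2]{Kai} later found a different proof, which gives the \emph{simplicial} comparison for fixed $Y$. It uses $(n+1)!$ subdivision maps in degree $n$ and a family of homotopy maps. Their centres are chosen generically, by estimating the codimension of a bad locus. He notes in a footnote to his introduction that the result for fixed $Y$ is available only in the simplicial setting.

\paragraph{What is new.}
To my knowledge Theorem~\ref{main}, the cubical comparison for fixed $Y$, is new. So is its proof, which makes a cycle equidimensional over one coordinate at a time by the substitution
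\[
y\longmapsto(1-t)\,y+t\,c(x),\qquad c(x)=x_1^{N}+x_2^{N^2}+\dots+x_m^{N^m}.
\]
The proof does not use Suslin's theorem or any lemma of \cite{KM,Kai}. It needs no compatible systems of maps, no subdivision, no generic choice and no norm argument. Besides basic dimension theory and the valuative criterion of properness, it uses two textbook facts.
\begin{itemize}
\item[(B)] If $T\subset\PP^M_{\kb}$ is an irreducible variety, then every irreducible component of a linear section of $T$ has degree at most $\deg T$. This is B\'ezout's theorem \cite[I.7.7]{Ha}, applied to one hyperplane at a time.
\item[(F)] Flat pullback of cycles commutes with proper intersection with a Cartier divisor \cite[Proposition 2.3(d)]{Fu}.
\end{itemize}
The degree of a locally closed subvariety of affine space means the degree of its projective closure, so (B) also applies to such varieties.

\paragraph{Sources of ideas.}
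Moving the cube coordinates by polynomials of high degree on $X$ is Suslin's idea, and centres depending on $x\in X$ appear in \cite{Kai}. That low degree in the cube coordinates controls the modulus is the idea of \cite{KM}. Our Lemma~\ref{modulus} is a form of the known admissibility of the multiplication map of $(\PP^1,\infty)$ \cite{KMSY}. The filtration is modelled on Serre's filtration of cubical singular chains \cite{Se}. The exponents $N^i$ are those of Nagata's proof of Noether normalization; see \cite{DKL} for related explicit varieties that avoid subvarieties of low degree.

\section{A function that is non-constant on varieties of low degree}

Fix an immersion $(x_1,\dots,x_m)\colon\Xb\hookrightarrow\A^m$. For an integer $N\ge 2$ put $c=\sum_{i=1}^m x_i^{N^i}$. This is a regular function on $\A^m$, hence on $\Xb$.

\begin{lem}\label{curve}
Let $T$ be an irreducible locally closed subset of $\A^m\times\A^1\times\A^s$ over $\kb$, with coordinates $(x,y,w)$. If $\deg T<N$ and $\dim T>s$, then $y-b\,c(x)$ is non-constant on $T$ for every $b\in\kb^\times$.
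\end{lem}

\begin{proof}
Since $\dim T>s$, some fibre of $w\colon T\to\A^s$ has positive dimension. Cutting it by hyperplanes, we find an irreducible curve $C\subset T$ on which $w$ is constant. By (B), $\deg C<N$.

One of $y,x_1,\dots,x_m$ is non-constant on $C$, so it has a pole at some point $P$ of the smooth projective model of $C$. Let $e_0,e_1,\dots,e_m\ge0$ be the pole orders of $y,x_1,\dots,x_m$ at $P$. Each is at most the multiplicity at $P$ of the hyperplane at infinity, so $e_i\le\deg C<N$. The terms of
\[
y-b\,x_1^N-\dots-b\,x_m^{N^m}
\]
have pole orders $e_iN^i$ for $0\le i\le m$. Those that are non-zero are distinct, because they lie in the disjoint intervals $[N^i,N^{i+1})$. At least one is non-zero, so the sum has a pole at $P$.
\end{proof}

\section{The filtration}

Let $p\ge0$. A \emph{$p$-slice} is a product $L=L_1\times\dots\times L_n\subset\square^n_{\kb}$ in which each $L_i$ is either the whole line or a $\kb$-point, the point being $0$ or $1$ if $i\le p$. For a locally closed subset $V\subset X\times\square^n$ put $V_L=V_{\kb}\cap(X_{\kb}\times L)$. Call $V$ \emph{$p$-good} if
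\[
\dim V_L\le r+\dim L\qquad\text{for every $p$-slice $L$.}
\]
This property passes to locally closed subsets and to finite unions. Faces are $p$-slices, so a $p$-good variety of dimension $r+n$ meets all faces properly.

Let $G^p_n\subset\underline z_r(\Xb|Y,n)$ be the subgroup of cycles with $p$-good support. Every $p$-slice is a $(p-1)$-slice, so $G^{p-1}_n\subset G^p_n$. The $0$-slices include all $\kb$-points, and for $p\ge n$ the $p$-slices are just the faces. Therefore
\begin{equation}\label{eq:ends}
G^0_n=\underline z_r^{\equi}(\Xb|Y,n),\qquad G^p_n=\underline z_r(\Xb|Y,n)\quad\text{for }p\ge n.
\end{equation}
Inserting a factor $\{0\}$ or $\{1\}$ in position $i$ turns a $(p-1)$-slice into a $p$-slice if $i\le p$. It turns a $p$-slice into a $p$-slice if $i>p$. Hence
\begin{equation}\label{eq:faces}
\partial_i^\epsilon G^p_n\subset G^{p-1}_{n-1}\quad(i\le p),\qquad
\partial_i^\epsilon G^p_n\subset G^{p}_{n-1}\quad(i>p).
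\end{equation}
So $G^0\subset G^1\subset\cdots$ are subcomplexes. We will show that each $G^p/G^{p-1}$ is acyclic.

\section{The homotopy}

Fix $p\ge1$ and $N\ge 2$. For $n\ge p$ define $H\colon X\times\square^{n+1}\to X\times\square^n$ by
\[
H(x;\,y_1,\dots,y_p,\,t,\,y_{p+1},\dots,y_n)
=\bigl(x;\,y_1,\dots,y_{p-1},\,(1-t)y_p+t\,c(x),\,y_{p+1},\dots,y_n\bigr).
\]
Thus $t$ is the $(p+1)$-st coordinate of $\square^{n+1}$. We have
\[
H^*(y_p-c)=(1-t)(y_p-c),
\]
so after a change of coordinates $H$ is a base change of the multiplication map $\A^2\to\A^1$. In particular $H$ is flat of relative dimension $1$. Let $h=H^*$ be the flat pullback of cycles. For a cycle $Z$ meeting all faces properly,
\begin{equation}\label{eq:h}
\partial_{p+1}^0hZ=Z,\qquad \partial_{i+1}^\epsilon hZ=h\,\partial_i^\epsilon Z\quad(p<i\le n).
\end{equation}
The first identity holds because $H$ is the identity on $\{t=0\}$, and $(H,t)$ identifies the open set $\{t\ne1\}$ with $X\times\square^n\times(\A^1\setminus\{1\})$. The second is (F).

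\begin{lem}\label{modulus}
If $V$ has modulus $Y$, then so does every irreducible component $V'$ of $H^{-1}(V)$.
\end{lem}

\begin{proof}
Since $\widetilde{V'}$ is normal, it suffices to check \eqref{eq:mod} along each prime divisor of $\widetilde{V'}$. Let $O\subset k(V')$ be the local ring of such a divisor and $v$ its valuation. Write $\rho(f)=\max(0,-v(f))$ for the pole order of $f$. Let $u\in O$ be an equation for the pullback of $Y$.

By flatness $V'$ dominates $V$, which gives an $\Xb$-morphism $\Spec k(V')\to\widetilde V$. As $\widetilde V$ is proper over $\Xb$, this extends to $\Spec O$. Pulling back the inequality \eqref{eq:mod} for $V$, we get
\[
v(u)\le\rho\bigl((1-t)y_p+tc\bigr)+\sum_{i\ne p}\rho(y_i).
\]
Since $c$ is regular on $\Xb$, it lies in $O$. So the first term on the right is at most $\rho(t)+\rho(y_p)$. This gives the required inequality for $V'$.
\end{proof}

Call a closed subset $V\subset X\times\square^n$ \emph{small} if all irreducible components of $V_{\kb}\subset\A^{m+n}_{\kb}$ have degree $<N$. Call a cycle small if its support is small.

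\begin{lem}\label{move}
If $V$ is small and $p$-good, then $H^{-1}(V)\cap\{t\neq0\}$ is $(p-1)$-good.
\end{lem}

\begin{proof}
Write a $(p-1)$-slice of $\square^{n+1}$ as $L=L'\times M$, where $L'$ lies in the $(y_p,t)$-plane and $M\cong\A^s$ is the product of the other factors. Then $\A^1_{y_p}\times M$ is a $p$-slice of $\square^n$. So $W=V_{\A^1\times M}$ has dimension at most $r+s+1$. Its components have degree $<N$ by (B).

Let $(a,b)\in L'(\kb)$ with $b\ne0$. The fibre of $H^{-1}(V)_L\to L'$ over $(a,b)$ is isomorphic to
\[
W\cap\{\,y_p-b\,c(x)=(1-b)a\,\}.
\]
Since $r\ge0$, we have $r+s+1>s$. By Lemma~\ref{curve}, this hypersurface contains no component of $W$ of dimension $r+s+1$. So the fibre has dimension at most $r+s$. Hence $H^{-1}(V)_L\cap\{t\ne0\}$ has dimension at most $r+s+\dim L'=r+\dim L$.
\end{proof}

\begin{lem}\label{cycles}
Let $q\in\{p-1,p\}$ and let $Z\in G^q_n$ be small. Then $hZ\in G^q_{n+1}$ and $\partial^1_{p+1}hZ\in G^{p-1}_n$.
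\end{lem}

\begin{proof}
Let $V$ be the support of $Z$; it is $q$-good, hence $p$-good. The part of $H^{-1}(V)$ where $t\ne0$ is $(p-1)$-good by Lemma~\ref{move}, hence $q$-good. The part where $t=0$ is a copy of $V$. It is $q$-good too, because deleting the $(p+1)$-st factor of a $q$-slice leaves a $q$-slice of no greater dimension. So $H^{-1}(V)$ is $q$-good, and together with Lemma~\ref{modulus} this gives $hZ\in G^q_{n+1}$.

The face $\{t=1\}$ lies in $\{t\neq0\}$, so the second assertion also follows from Lemma~\ref{move}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $p\ge1$. To show that $G^p/G^{p-1}$ is acyclic, take $Z\in G^p_n$ with $dZ\in G^{p-1}_{n-1}$. By \eqref{eq:ends} the quotient vanishes in degrees below $p$, so we may assume $n\ge p$. Choose $N$ so large that $Z$ is small.

Write $d=d'+d''$, where $d'$ collects the terms with $i\le p$ and $d''$ those with $i>p$. By \eqref{eq:h},
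\begin{equation}\label{eq:key}
d\,hZ=(-1)^pZ+d'hZ-(-1)^{p}\,\partial^1_{p+1}hZ-h\,d''Z,
\end{equation}
where the last term is absent if $n=p$. Lemma~\ref{cycles} gives $hZ\in G^p_{n+1}$. The last three terms of \eqref{eq:key} lie in $G^{p-1}_n$:
\begin{itemize}
\item $d'hZ$ does by \eqref{eq:faces}.
\item $\partial^1_{p+1}hZ$ does by Lemma~\ref{cycles}.
\item The cycle $d''Z=dZ-d'Z$ lies in $G^{p-1}_{n-1}$ by the hypothesis and \eqref{eq:faces}. It is small by (B). So $h\,d''Z\in G^{p-1}_n$ by Lemma~\ref{cycles} with $q=p-1$.
\end{itemize}
Thus $Z$ is the boundary of $(-1)^phZ$ in $G^p/G^{p-1}$, and this quotient is acyclic.

It follows that $G^0\hookrightarrow G^p$ is a quasi-isomorphism for every $p$. By \eqref{eq:ends}, so is $\underline z_r^{\equi}(\Xb|Y,\bullet)\hookrightarrow\underline z_r(\Xb|Y,\bullet)$.

It remains to divide by degenerate cycles, which is formal. On both complexes the operators $\mathrm{pr}_i^*\partial_i^0$, for $1\le i\le n$, are commuting idempotents in degree $n$. They split each complex as the direct sum of the subcomplex $\bigcap_i\ker\partial_i^0$ and the degenerate subcomplex $\sum_i\operatorname{im}\mathrm{pr}_i^*$, compatibly with the inclusion. So the second inclusion in Theorem~\ref{main} is a direct summand of the first, and it too is a quasi-isomorphism. \qed

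\end{document}
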